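\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textit{Technical Report}\medskip

{\LARGE Marginal Structural Models with a\\[2pt] Time-Varying Instrumental Variable:\\[4pt] Sharp Bounds and the Cost of Computing Them}\bigskip

\textbf{Abstract}
\end{center}

\noindent Tchetgen Tchetgen, Michael and Cui (2018) identified marginal structural models (MSMs) from a time-varying instrumental variable (IV) by assuming that no unmeasured confounder predicts compliance type. We determine what the instrument identifies without that assumption, for any number $J$ of treatment times and arbitrary bounded time-varying covariates. One linear system gives the sharp identified set for the counterfactual laws under all regimes, together with all testable implications. Its dual is an inverse-probability weighted average corrected by a backward recursion. The cost of sharp bounds is governed by the memory $k$ of the instrument, the number of periods over which an instrument can act directly on treatment. For discrete data with $N$ cells, our program has at most $N^{(2^k+1)/2}$ variables, whereas the response-function program is doubly exponential in $J$. The order $2^k$ of this exponent is optimal among all linear programs and, under the exponential time hypothesis, among all algorithms. With unrestricted memory there is no tractable analogue of the Balke--Pearl bounds. It is NP-hard to tell whether the sharp bounds are nearly a point or nearly vacuous, and every linear program that approximates them to any fixed error below $1/2$ has size doubly exponential in $J$.

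\section{Introduction}

Robins (1998) proposed MSMs for the joint effects of a time-varying treatment and identified them under sequential randomization. Tchetgen Tchetgen, Michael and Cui (2018), henceforth TMC, allowed unmeasured confounding by using a time-varying IV. Following Wang and Tchetgen Tchetgen (2018), they added to the core IV conditions the assumption that compliance type is independent of the unmeasured confounders. Later work on mean models (Michael et al., 2024), Cox models (Cui et al., 2023) and general instruments (Chen, Zhang and Cui, 2025) also rests on assumptions of this kind. Such an assumption does not follow from randomizing the instrument. One would therefore like to know what the instrument says by itself.

For a point exposure, the answer is given by the bounds of Balke and Pearl (1997), which sharpen those of Robins (1989) and Manski (1990). They were extended by Richardson and Robins (2014) and Song et al.\ (2024). For a time-varying exposure, Han (2024) obtains sharp bounds from a linear program over complete response functions, as do the general methods of Sachs et al.\ (2023) and Duarte et al.\ (2024). That program has at least $2^{2^J}$ variables, and Han works mostly with $J=2$. Shridharan and Iyengar (2023) prune programs of this kind. Chen and Zhang (2023) pass single-period bounds through a Bellman recursion, which defines a criterion for choosing regimes and does not aim at the sharp set. See also Sojitra and Syrgkanis (2024) on complier effects and Alvarez and Ferrando (2026) on bounds for dynamic regimes. To our knowledge, it has remained open whether sharp longitudinal IV bounds can be computed at a cost polynomial in the size of the observed table.

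In this report we settle that question. Theorems \ref{thm:set} and \ref{thm:dual} characterize the identified set at every horizon. For discrete data the characterization has polynomial size whenever the instrument has bounded memory. This includes the common diagram in which each instrument points only to the concurrent treatment. Theorem \ref{thm:mono} gives a closed form under monotonicity. Theorem \ref{thm:tight} shows that the degree of the polynomial has the optimal order. Theorem \ref{thm:hard} shows that with unrestricted memory, which is the setting of TMC, the sharp bounds cannot even be approximated efficiently.

The positive results adapt the sequence form of game theory (Kuhn, 1953; von Stengel, 1996). The negative results use the correlation polytope (Pitowsky, 1991) and lower bounds on extended formulations (Fiorini et al., 2015; Kaibel and Weltge, 2015; Kothari, Meka and Raghavendra, 2017). Two earlier negative results are closest to ours. Boushehrian et al.\ (2026) show for a point exposure that the number of terms in an explicit bound is exponential in the number of outcome levels, which does not exclude a small linear program. Zaffalon et al.\ (2024) prove NP-hardness of causal bounds when a graph is part of the input. Our input is the full probability table, our outcome is binary, and our size bounds cover all linear programs.

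\section{Notation and definitions}

The data on a subject, in temporal order, are
\[
O=(L(0),Z(0),A(0),\ldots,L(J-1),Z(J-1),A(J-1),L(J))\sim P,
\]
with $J$ fixed. The instruments $Z(j)$ and treatments $A(j)$ are binary. The covariates $L(j)$ lie in compact metric spaces $\mathcal{L}_j$. The outcome is $Y=L(J)$, with $\{0,1\}\subseteq\mathcal{L}_J\subseteq[0,1]$. An unmeasured variable $U(j)$, with values in a standard Borel space, accompanies $L(j)$ for $j<J$. We write $\ov{A}(j)=(A(0),\ldots,A(j))$, omit the index for a complete history, and use $\amalg$ for independence.

For $\ov{a}\in\{0,1\}^J$, let $X_{\ov{a}}=(\ov{U}_{\ov{a}},\ov{L}_{\ov{a}})$ be the counterfactual process and $Q_{\ov{a}}$ the law of $\ov{L}_{\ov{a}}$. We assume that the components of $X_{\ov{a}}$ at time $j$ depend on $\ov{a}$ only through $\ov{a}(j-1)$. We also assume consistency: they equal $(U(j),L(j))$ when $\ov{A}(j-1)=\ov{a}(j-1)$. An MSM is a restriction on the family $(Q_{\ov{a}})$ indexed by a parameter $\beta$, such as $\EE(Y_{\ov{a}})=\beta_0+\beta_1\sum_j a(j)$. We also consider linear targets
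\begin{equation}\label{eq:target}
\psi=\sum_{\ov{a}}\int g(\ov{a},\ov{l})\,dQ_{\ov{a}}(\ov{l}).
\end{equation}
Taking $g=y\prod_j d_j(a(j)\mid\ov{l}(j),\ov{a}(j-1))$ gives the mean outcome under a static, dynamic or randomized regime $d$. Differences of such functions give contrasts.

Let $f_j=f(Z(j)\mid\ov{L}(j),\ov{A}(j-1),\ov{Z}(j-1))$. The law of $(\ov{A},\ov{L})$ when the instruments are set to $\ov{z}$ is
\[
P_{\ov{z}}(\ov{A}=\ov{a},\ov{L}\in B)=\EE\Big\{1(\ov{Z}=\ov{z},\ov{A}=\ov{a},\ov{L}\in B)\Big/\prod_{j=0}^{J-1}f_j\Big\}.
\]
When the $\mathcal{L}_j$ are finite, these laws form a table $p$ with $N=4^J\prod_j|\mathcal{L}_j|$ cells.

\section{Brief review of identification with a time-varying IV}

We number the assumptions as TMC do. Each is made for all $\ov{a}$ and all $j=0,\ldots,J-1$. The starting point is latent sequential randomization,
\begin{equation}\label{eq:lsra}
X_{\ov{a}}\amalg A(j)\mid\ov{A}(j-1)=\ov{a}(j-1),\ov{L}(j),\ov{U}(j),\ov{Z}(j).
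\end{equation}
TMC write this condition for $\ov{L}_{\ov{a}}$ alone. We state it for the pair $(\ov{U}_{\ov{a}},\ov{L}_{\ov{a}})$, as is implied by a causal diagram that contains the $U(j)$. Let $\pi_j$ denote the conditional law of $A(j)$ given $(\ov{U}(j),\ov{L}(j),\ov{A}(j-1),\ov{Z}(j))$.\smallskip

\underline{Assumption (1), relevance:} $Z(j)$ is associated with $A(j)$ given the observed past.

\underline{Assumption (2), exclusion:} $X_{\ov{a}\ov{z}}=X_{\ov{a}}$.

\underline{Assumption (3), independence:} $X_{\ov{a}}\amalg Z(j)\mid\ov{A}(j-1)=\ov{a}(j-1),\ov{L}(j),\ov{Z}(j-1)$.

\underline{Assumption (4), positivity:} $0<f_j<1$.

\underline{Assumption (5), independent compliance type:} changing $Z(j)$ from $0$ to $1$ changes $\pi_j(1\mid\cdot)$ by an amount $\delta_j$ that does not depend on $\ov{U}(j)$.\smallskip

Under these assumptions, with $\delta_j\neq0$, the weighting formula of TMC gives
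\begin{equation}\label{eq:tmc}
\EE(Y_{\ov{a}})=\EE\Big\{Y\,1(\ov{A}=\ov{a})\prod_j\frac{(-1)^{Z(j)+a(j)}}{f_j\,\delta_j}\Big\}.
\end{equation}
Without Assumption (5), one still has the natural bounds
\begin{equation}\label{eq:natural}
\max_{\ov{z}}\EE_{\ov{z}}\{Y1(\ov{A}=\ov{a})\}\le\EE(Y_{\ov{a}})\le1-\max_{\ov{z}}\EE_{\ov{z}}\{(1-Y)1(\ov{A}=\ov{a})\},
\end{equation}
where $\EE_{\ov{z}}$ is expectation under $P_{\ov{z}}$.

\section{MSM inference without independent compliance type}

\subsection{The sharp identified set}

Fix $1\le k\le J$. Let $w_j(\ov{z})$ be the window formed by the last $\min(k,j+1)$ entries of $\ov{z}(j)$. The instrument has \emph{memory} $k$ if every $\pi_j$ depends on $\ov{z}(j)$ only through $w_j(\ov{z})$. Memory does not restrict the dependence of treatment on past treatments, covariates or confounders. Let $\M_k$ be the model defined by consistency, (\ref{eq:lsra}), Assumptions (2)--(4) and memory $k$. Then $\M_1\subseteq\cdots\subseteq\M_J$, and $\M_J$ places no restriction on memory. A family $(Q_{\ov{a}})$ is \emph{compatible} with $P$ if some member of $\M_k$ generates both. We call $P$ compatible if such a family exists.

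A \emph{compliance type} at time $j$ is a map $t(j)$ from windows to $\{0,1\}$. There are at most $2^{2^k}$ types. For $k=1$ they are the always-taker, never-taker, complier and defier. For a sequence of types $\ov{t}$, write $\ov{t}[\ov{z}]$ for the treatment sequence with entries $t(j)(w_j(\ov{z}))$.

A \emph{plan} is a family $(\mu_{\ov{a}})$ of probability laws for $(\ov{T},\ov{L})$, where $\ov{T}$ is a sequence of types, with the following property. For each $j\le J-1$, the law of $(\ov{T}(j),\ov{L}(j))$ under $\mu_{\ov{a}}$ depends on $\ov{a}$ only through $\ov{a}(j-1)$.

\begin{theorem}\label{thm:set}
Let $P$ satisfy Assumption (4). The family $(Q_{\ov{a}})$ is compatible with $P$ under $\M_k$ if and only if there is a plan such that $Q_{\ov{a}}$ is the law of $\ov{L}$ under $\mu_{\ov{a}}$ and
\begin{equation}\label{eq:fit}
\mu_{\ov{a}}(\ov{T}[\ov{z}]=\ov{a},\ \ov{L}\in B)=P_{\ov{z}}(\ov{A}=\ov{a},\ \ov{L}\in B)\qquad\text{for all }\ov{z},\ov{a},B.
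\end{equation}
For finite covariate spaces, these conditions are linear equations in at most
\[
2^{(2^k+1)J}\prod_j|\mathcal{L}_j|\le N^{(2^k+1)/2}
\]
nonnegative variables.
\end{theorem}

Thus $P$ refutes $\M_k$ exactly when no plan satisfies (\ref{eq:fit}). For any MSM, the sharp identified set consists of those $\beta$ for which some solution satisfies the MSM. For discrete data, sharp bounds on (\ref{eq:target}), or on a coefficient of a linear mean MSM, are the values of two linear programs. The saving arises because a plan never specifies a joint law across treatment sequences. With $k=1$, $J=6$, a binary outcome and no covariates, there are $2^{19}$ variables in place of $2^{190}$ response functions.

The proof realizes every compatible family by a \emph{canonical} member of $\M_k$, in which $U_{\ov{a}}(j)$ is a type $T_{\ov{a}}(j)$. In it, each subject has a treatment sequence $A^{\ov{z}}$ for every $\ov{z}$, determined by
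\begin{equation}\label{eq:canon}
A^{\ov{z}}=\ov{a}\iff\ov{T}_{\ov{a}}[\ov{z}]=\ov{a},\qquad\text{and}\qquad(A^{\ov{z}},\ov{L}_{A^{\ov{z}}})\sim P_{\ov{z}}.
\end{equation}

The gain over (\ref{eq:natural}) can be as large as possible. Take no covariates, and let the $U(j)$ be independent Bernoulli$(1/3)$ variables. Let $A(j)=Z(j)+U(j)$ and $Y_{\ov{a}}=\sum_jU(j)$, both modulo 2. The natural bounds contain $[(2/3)^J,1-(2/3)^J]$. Assumption (5) fails, and (\ref{eq:tmc}) returns $-(3^J-1)/2$. Yet under $\M_1$ every $\EE(Y_{\ov{a}})$ is point identified. To see this, take any canonical model for this law. Almost surely, each set $\{\ov{z}:A^{\ov{z}}=\ov{a}\}$ is empty or a subcube on which the parity of $\ov{z}+\ov{a}$ equals $Y_{\ov{a}}$, so it has at most one point. These $2^J$ sets partition $\{0,1\}^J$, so each has exactly one point. Hence $\EE(Y_{\ov{a}})=\sum_{\ov{z}}P_{\ov{z}}(\ov{A}=\ov{a},Y=1)$.

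\subsection{New weighted estimators of the bounds}

Let $g$ in (\ref{eq:target}) be continuous. For a continuous function $\phi(\ov{z},\ov{a},\ov{l})$, define
\begin{align*}
\Gamma_J(\ov{a},\ov{t},\ov{l})&=g(\ov{a},\ov{l})-\sum_{\ov{z}:\,\ov{t}[\ov{z}]=\ov{a}}\phi(\ov{z},\ov{a},\ov{l}),\\
\Gamma_j(\ov{a}(j-1),\ov{t}(j-1),\ov{l}(j))&=\min_{t(j)}\ \sum_{a(j)}\ \min_{l(j+1)}\Gamma_{j+1}(\ov{a}(j),\ov{t}(j),\ov{l}(j+1)),\quad j=J-1,\ldots,0,\\
D(\phi)&=\phi(\ov{Z},\ov{A},\ov{L})\Big/\prod_jf_j+\Gamma_0(L(0)).
\end{align*}

\begin{theorem}\label{thm:dual}
If $P$ is compatible with $\M_k$, the identified set for $\psi$ is a closed interval with lower endpoint $\sup_\phi\EE\{D(\phi)\}$. Otherwise the supremum is $+\infty$.
\end{theorem}

The upper endpoint follows on replacing $g$ by $-g$. Taking $g=0$ gives the complete set of instrumental inequalities, $\EE\{D(\phi)\}\le0$ for all $\phi$.

The recursion involves no unknown distribution. Suppose the $f_j$ are known and bounded away from zero, as in a sequential encouragement trial, and that $\phi$ is fixed or fitted on a separate sample. Then the sample mean of $D(\phi)$ averages bounded independent terms whose mean is at most $\psi$. Hoeffding's inequality therefore gives a lower confidence limit for $\psi$, however $\phi$ was chosen. This use of dual solutions follows Ji, Lei and Spector (2023).

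\subsection{A closed form under monotonicity}

\begin{theorem}\label{thm:mono}
Suppose that $P$ is generated by a member of $\M_1$ in which each $\pi_j(1\mid\cdot)$ is nondecreasing in $z(j)$. Then, under every $\M_k$, the identified set for the vector $(\EE(Y_{\ov{a}}))_{\ov{a}}$ is the product of the intervals
\[
\big[\,m_{\ov{a}},\ m_{\ov{a}}+P_{\ov{z}=\ov{a}}(\ov{A}\neq\ov{a})\,\big],\qquad m_{\ov{a}}=\EE_{\ov{z}=\ov{a}}\{Y1(\ov{A}=\ov{a})\}.
\]
\end{theorem}

The case $J=1$ is classical (Balke and Pearl, 1997). The hypothesis holds if the instrument has memory one and Assumption (5) is true with $\delta_j>0$. In that case the theorem measures exactly how much of the conclusion (\ref{eq:tmc}) is owed to Assumption (5).

\section{Computational efficiency}

In this section there are no covariates and $Y$ is binary, so that $N=2\cdot4^J$. Let $\underline{\psi}_k(p)$ be the sharp lower bound on $\EE(Y_{\ov{1}})$ under $\M_k$, where $\ov{1}=(1,\ldots,1)$.

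A \emph{linear program of size} $S$ is a polyhedron $K$ in variables $(p,v,u)$, with $v$ real, defined by $S$ inequalities and any number of equations. Its value at $p$ is $\inf\{v:(p,v,u)\in K\text{ for some }u\}$. This covers the response-function program, the program of Theorem \ref{thm:set}, and any maximum of $S$ affine expressions, such as the Balke--Pearl formula. We ask programs and algorithms to be correct only on compatible tables. The exponential time hypothesis (ETH) asserts that, for some $c>0$, satisfiability of 3-CNF formulas in $n$ variables cannot be decided in time $O(2^{cn})$.

\begin{theorem}\label{thm:tight}
(a) For $k\ge6$ and $J\ge8k$, the least size $S$ of a linear program with value $\underline{\psi}_k$ satisfies
\[
2^{\,2^kJ/32}\le S\le2^{\,(2^k+1)J+1}.
\]
(b) For each fixed $k$, $\underline{\psi}_k$ can be computed from a $b$-bit table in time $b^{O(2^k)}$. Under ETH there is $c>0$ such that, for every sufficiently large fixed $k$, no algorithm computes it in time $O(b^{\,c2^k})$.
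\end{theorem}

When memory is unrestricted, the difficulty persists for the crudest approximations, and even for data that satisfy all the assumptions of TMC.

\begin{theorem}\label{thm:hard}
(a) Fix $0<\varepsilon<1/2$. Let $p$ be generated by a model that satisfies (\ref{eq:lsra}) and Assumptions (1)--(5) and has $\EE(Y_{\ov{1}})=1$. Given the table $p$, it is NP-hard to distinguish whether the identified interval for $\EE(Y_{\ov{1}})$ under $\M_J$ contains $[\varepsilon,1]$ or is contained in $[1-\varepsilon,1]$.

(b) For each $0<\gamma<1/2$ there are $c>0$ and $k_0$ with the following property. If $J\ge k\ge k_0$, every linear program whose value is within $1/2-\gamma$ of $\underline{\psi}_k$ has size at least $2^{2^{ck}}$. In particular, for $k=J$ the size is doubly exponential in $J$.
\end{theorem}

Error $1/2$ is attained by ignoring the data, so the range of errors in part (b) cannot be enlarged. Part (b) uses no complexity hypothesis. Part (a) says that it is NP-hard to decide whether a conclusion drawn from (\ref{eq:tmc}) survives the removal of Assumption (5).

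\section{Final Remarks}

Sharp bounds from a time-varying instrument are tractable when its direct effect on treatment has bounded duration, and are intractable in general. Since the identified sets grow with $k$, an analyst can report bounds for $k=1,2,\ldots$ as a sensitivity analysis for delayed effects of the instrument.

Three limitations remain. The table itself grows exponentially in $J$, so long studies will need models for $p$ or for $\phi$. We have not studied efficient estimation of the bounds, or estimation with unknown $f_j$. Finally, the lower bounds concern the worst case. In the instances of Theorem \ref{thm:hard} the concurrent effects $\delta_j$ are small and the delayed effects are large, and we do not prove hardness when the $\delta_j$ are bounded away from zero.

\begin{center}
{\Large APPENDIX}
\end{center}

\begin{proof}[Proof of Theorem \ref{thm:set}]
Fix a version of $f$ that lies strictly between 0 and 1 everywhere.

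\emph{Necessity.} Take a member of $\M_k$, and fix $\ov{a}$ and $\ov{z}$. Put
\[
f_j^{\ov{a}}=f(z(j)\mid\ov{L}_{\ov{a}}(j),\ov{a}(j-1),\ov{z}(j-1)),\qquad
\pi_j^{\ov{a}}(a\mid w)=\pi_j(a\mid\ov{U}_{\ov{a}}(j),\ov{L}_{\ov{a}}(j),\ov{a}(j-1),w).
\]
On the event $\{\ov{A}(j-1)=\ov{a}(j-1),\ov{Z}(j-1)=\ov{z}(j-1)\}$, consistency makes $(\ov{U}(j),\ov{L}(j))$ a function of $X_{\ov{a}}$. Given this event and $X_{\ov{a}}$, the probability that $Z(j)=z(j)$ is $f_j^{\ov{a}}$, by Assumption (3). Given also $Z(j)=z(j)$, the probability that $A(j)=a(j)$ is $\pi_j^{\ov{a}}(a(j)\mid w_j(\ov{z}))$, by (\ref{eq:lsra}). Multiplying over $j$ and dividing by the instrument probabilities gives
\begin{equation}\label{eq:gform}
P_{\ov{z}}(\ov{A}=\ov{a},\ov{L}\in B)=\EE\Big\{1(\ov{L}_{\ov{a}}\in B)\prod_j\pi_j^{\ov{a}}(a(j)\mid w_j(\ov{z}))\Big\}.
\end{equation}
Given $X_{\ov{a}}$, draw the bits $T(j)(w)$ independently over $j$ and $w$, with laws $\pi_j^{\ov{a}}(\cdot\mid w)$. Let $\mu_{\ov{a}}$ be the law of $(\ov{T},\ov{L}_{\ov{a}})$. The construction up to time $j$ involves only $\ov{a}(j-1)$, so $(\mu_{\ov{a}})$ is a plan. Its marginals are the $Q_{\ov{a}}$. The conditional probability that $\ov{T}[\ov{z}]=\ov{a}$ is the product in (\ref{eq:gform}), which proves (\ref{eq:fit}).

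\emph{Sufficiency.} Take a plan that satisfies (\ref{eq:fit}). For $j<J$, the conditional law of $(T(j),L(j))$ given $(\ov{T}(j-1),\ov{L}(j-1))$ under $\mu_{\ov{a}}$ has a version that depends only on $\ov{a}(j-1)$. Regard the treatment histories as the nodes of a binary tree. At the node $\ov{a}(j-1)$, draw $(T_{\ov{a}}(j),L_{\ov{a}}(j))$ from this conditional law, given the values at its ancestors. At the leaf $\ov{a}$, draw $L_{\ov{a}}(J)$ from its conditional law under $\mu_{\ov{a}}$. Then $(\ov{T}_{\ov{a}},\ov{L}_{\ov{a}})\sim\mu_{\ov{a}}$ for every $\ov{a}$.

Set $U_{\ov{a}}(j)=T_{\ov{a}}(j)$ and generate the observed data recursively. Read $(U(j),L(j))$ from the node $\ov{A}(j-1)$, draw $Z(j)$ from $f$ with fresh randomness, and set $A(j)=U(j)(w_j(\ov{Z}))$. Consistency, Assumptions (2)--(4) and memory $k$ hold by construction. Condition (\ref{eq:lsra}) holds because $A(j)$ is a function of the conditioning variables. The probability of $(\ov{z},\ov{a},d\ov{l})$ is $\prod_jf_j$ times $\mu_{\ov{a}}(\ov{T}[\ov{z}]=\ov{a},d\ov{l})$, so by (\ref{eq:fit}) the observed law is $P$. This is the canonical model, and (\ref{eq:canon}) follows.

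In the finite case the variables are the masses $\mu_{\ov{a}}(\ov{t},\ov{l})$. There are $2^J$ sequences $\ov{a}$ and at most $2^{2^kJ}$ sequences $\ov{t}$, which gives the count.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Let $\Pi$ be the set of plans under which $L(0)$ has its observed law. It is convex and weakly compact. So is its subset defined by (\ref{eq:fit}), and hence the identified set is empty or a closed interval. Put
\[
\Lambda(\mu,\phi)=\sum_{\ov{a}}\int\Gamma_J\,d\mu_{\ov{a}}+\sum_{\ov{z}}\int\phi(\ov{z},\cdot)\,dP_{\ov{z}}.
\]
The last term equals $\EE(\phi/\prod_jf_j)$. Continuous functions separate finite measures, so $\sup_\phi\Lambda$ equals $\sum_{\ov{a}}\int g\,d\mu_{\ov{a}}$ if (\ref{eq:fit}) holds and $+\infty$ otherwise. Since $\Lambda$ is continuous and affine in each argument, the minimax theorem of Sion (1958) gives $\min_\Pi\sup_\phi\Lambda=\sup_\phi\min_\Pi\Lambda$. By Theorem \ref{thm:set}, it remains to show that $\min_\Pi\Lambda=\EE\{D(\phi)\}$.

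For $j<J$, let $\mu_{\ov{a}(j-1)}$ be the common law of $(\ov{T}(j),\ov{L}(j))$ under the plan. For $j=J$, let it be $\mu_{\ov{a}}$. Put $G_j=\sum_{\ov{a}(j-1)}\int\Gamma_j\,d\mu_{\ov{a}(j-1)}$. For either value of $a(j)$, the law $\mu_{\ov{a}(j)}$ has marginal $\mu_{\ov{a}(j-1)}$. Therefore
\[
G_{j+1}\ge\sum_{\ov{a}(j-1)}\int\sum_{a(j)}\min_{l(j+1)}\Gamma_{j+1}\,d\mu_{\ov{a}(j-1)}\ge G_j,
\]
and so $G_J\ge G_0=\EE\{\Gamma_0(L(0))\}$. Each $\Gamma_j$ is continuous on a compact space, so the minima in the recursion have Borel minimizers. Draw $L(0)$ from its observed law and, for each $\ov{a}$, choose $t(0),l(1),t(1),\ldots,l(J)$ by these minimizers. This defines a plan in $\Pi$ for which every inequality above is an equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
The bounds are valid under every $\M_k$, because (\ref{eq:fit}) gives $Q_{\ov{a}}\ge P_{\ov{z}}(\ov{A}=\ov{a},\cdot)$. It suffices to attain them in $\M_1$.

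In the necessity part of Theorem \ref{thm:set}, only the marginal laws of $T(j)(0)$ and $T(j)(1)$ and independence across $j$ were used. By monotonicity we may draw these two bits from one uniform variable, so that $T(j)(0)\le T(j)(1)$. Then $\ov{T}[\ov{z}]=\ov{a}$ for some $\ov{z}$ implies $\ov{T}[\ov{a}]=\ov{a}$. On the event $\ov{T}[\ov{a}]\ne\ov{a}$, replace $Y$ under $\mu_{\ov{a}}$ by an independent Bernoulli variable with arbitrary mean $c_{\ov{a}}$. The result is still a plan and still satisfies (\ref{eq:fit}). It has $\EE(Y_{\ov{a}})=m_{\ov{a}}+c_{\ov{a}}P_{\ov{z}=\ov{a}}(\ov{A}\ne\ov{a})$.
\end{proof}

For the lower bounds, an \emph{extended formulation} of size $S$ represents a polytope as a linear image of a polyhedron defined by $S$ inequalities and any number of equations. Faces and linear images of the polytope then have formulations of size at most $S$. We use the following published results.

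\begin{enumerate}
\item[(F1)] Every extended formulation of $\mathrm{COR}(n)=\mathrm{conv}\{(x_ix_j)_{i,j\le n}:x\in\{0,1\}^n\}$ has size at least $1.5^n$ (Kaibel and Weltge, 2015).
\item[(F2)] Let a convex body have a membership oracle and known inner and outer balls. A linear function can be maximized over it, to any prescribed precision, in oracle time polynomial in the dimension and in the encoding lengths of the function, balls and precision (Gr\"otschel, Lov\'asz and Schrijver, 1988, Section 4.3).
\item[(F3)] Under ETH there is $c_0>0$ such that the independence number of an $n$-vertex graph cannot be computed in time $O(2^{c_0n})$ (Impagliazzo, Paturi and Zane, 2001).
\item[(F4)] For each $\gamma>0$ there is $c>0$ such that the following holds for large $n$. Let a polytope contain all cut vectors of the complete graph $K_n$. Suppose that, for every graph on these vertices, the maximum over the polytope of the sum of that graph's edge coordinates is at most $2-\gamma$ times its maximum cut. Then every extended formulation of the polytope has size at least $2^{n^c}$ (Kothari, Meka and Raghavendra, 2017).
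\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
The upper bounds follow from Theorem \ref{thm:set} and the polynomial-time solvability of linear programs. For the lower bounds, let $k\ge6$ and $J\ge8k$.

\emph{Step 1: a polytope.} Put $h=\lfloor(J-3k)/2\rfloor\ge J/4$. Consider the pairs $(j,w)$ in which $w\in\{0,1\}^k$ begins and ends with 1. Let $F_1$ contain those with $k\le j<k+h$, and $F_2$ those with $J-h\le j<J$. Each set has $n=2^{k-2}h\ge2^kJ/16$ elements. Put $F=F_1\cup F_2$ and
\[
I_j(\ov{z})=\{(i,w_i(\ov{z})):i\le j\}\cap F.
\]
This set does not depend on $z(0)$. Let $\mathcal{I}$ be the collection of nonempty sets of this form, and $d=|\mathcal{I}|<2^J$. For $x\in\{0,1\}^F$ write $x^I=\prod_{e\in I}x_e$, and let
\[
\mathcal{C}=\mathrm{conv}\{(x^I)_{I\in\mathcal{I}}:x\in\{0,1\}^F\}.
\]

Take $e\in F_1$ and $e'\in F_2$. Write their two windows at their positions in $\ov{z}$, with zeros elsewhere. Any position in the first window is more than $k$ places from any position in the second. So no other window of length $k$ begins and ends with 1, and $\{e,e'\}\in\mathcal{I}$. In the same way, all singletons belong to $\mathcal{I}$. Now fix a bijection $e\mapsto e'$ from $F_1$ to $F_2$. The inequalities $q_{\{e\}}+q_{\{e'\}}-2q_{\{e,e'\}}\ge0$ are valid for $q\in\mathcal{C}$. They are all tight at a vertex exactly when $x_e=x_{e'}$ for every $e\in F_1$. Hence $\mathrm{COR}(n)$ is a projection of a face of $\mathcal{C}$.

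Distinct monomials are linearly independent on $\{0,1\}^F$. So $\mathcal{C}$ has dimension $d$, and the point $q^\circ_I=2^{-|I|}$, given by uniform $x$, is interior. By Cramer's rule the facets have integer equations with coefficients at most $d!$ in absolute value. The slack of $q^\circ$ in each is at least $2^{-J}$, because $|I|\le J$. Thus $\mathcal{C}$ contains the sup-norm ball of radius $1/(2^Jd\,d!)$ about $q^\circ$. With $s=1/(2^{J+2}d\,d!)$, it follows that
\begin{equation}\label{eq:interior}
(q^\circ/4+sq)/(1/4+s)\in\mathcal{C}\qquad\text{for all }q\in[0,1]^{\mathcal{I}}.
\end{equation}

\emph{Step 2: a family of tables.} For $q\in[0,1]^{\mathcal{I}}$, define the table $p_q$ as follows, writing $\zeta=z(0)$ and $q_\emptyset=q^\circ_\emptyset=1$. With probability $3/4-s(1-\zeta)$, we have $\ov{A}=\ov{1}$ and $Y=1$. Otherwise $A(0)=0$, $Y=0$ and $A(1)\ge\cdots\ge A(J-1)$, with
\begin{equation}\label{eq:pq}
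P_{\ov{z}}(A(0)=0,A(j)=1)=q^\circ_I/4+s(1-\zeta)q_I,\qquad I=I_j(\ov{z}),\quad j\ge1.
\end{equation}
The map $q\mapsto p_q$ is affine.

To see that $p_q$ is a compatible table, give each subject a vector $x$ and put $Y_{\ov{a}}=a(0)$. After $A(0)=1$ the subject remains treated. After $A(0)=0$ the subject takes $A(j)=x^{I_j(\ov{z})}$. This rule has memory $k$, since for $j\ge2$ the treatment $A(j)$ is $A(j-1)$ times a function of $x$ and the current window. At time 0, let mass $1/4$ be defiers with uniform $x$. Let mass $1/4+s$ be compliers whose $x$ has the moments (\ref{eq:interior}). Let the rest be always-takers. This model generates $p_q$.

\emph{Step 3: $\underline{\psi}_k(p_q)\le3/4$ if and only if $q\in\mathcal{C}$.} Suppose $q\in\mathcal{C}$, and use the same treatment rule after time 0. Let mass $1/4$ be never-takers at time 0, with uniform $x$ and all outcomes zero. Let mass $s$ be compliers whose $x$ has moments $q$, and let the rest be always-takers, with $Y_{\ov{a}}=a(0)$ in these two groups. This generates $p_q$ with $\EE(Y_{\ov{1}})=3/4$.

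Conversely, take a canonical model for $p_q$ with $\EE(Y_{\ov{1}})\le3/4$. Almost surely, a subject who is treated at time 0 under either value of $\zeta$ has $Y_{\ov{1}}=1$. So $\EE(Y_{\ov{1}})$ is at least $3/4$ plus the mass of defiers at time 0. There are therefore no defiers, and the compliers have mass $s$.

For $e=(j,w)\in F$, set $x_e=T_{(0,1,\ldots,1)}(j)(w)$. We claim that almost surely, on the event $A^{\ov{z}}(0)=0$, we have $A^{\ov{z}}(j)=x^{I_j(\ov{z})}$ for all $j\ge1$. For $j=1$ both sides are 1, by (\ref{eq:pq}). Suppose the claim holds up to $j-1$. If $A^{\ov{z}}(j-1)=0$, both sides vanish at $j$. Otherwise the subject has followed $(0,1,\ldots,1)$ so far, and there are two cases. If $e=(j,w_j(\ov{z}))\in F$, then $A^{\ov{z}}(j)=x_e$. If not, (\ref{eq:pq}) has the same value at $j$ and $j-1$, so $A^{\ov{z}}(j)=1$ almost surely. This proves the claim.

Subtracting (\ref{eq:pq}) at $\zeta=1$ from (\ref{eq:pq}) at $\zeta=0$ now gives $q_I=\EE(x^I\mid\text{complier at time }0)$ for every $I\in\mathcal{I}$. Hence $q\in\mathcal{C}$.

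\emph{Step 4: conclusion.} By Step 3, a program of size $S$ for $\underline{\psi}_k$ yields an extended formulation of $\mathcal{C}$ of size at most $S+2d+1$. By Step 1 and (F1),
\[
S\ge1.5^n-2^{J+1}\ge2^{2^kJ/28}-2^{J+1}\ge2^{2^kJ/32}.
\]
This proves (a).

For (b), an algorithm for $\underline{\psi}_k$ with running time $O(b^{c2^k})$ is a membership oracle for $\mathcal{C}$. The independence number of a graph is the maximum of $\sum_ix_i-\sum_{ij\text{ edge}}x_ix_j$ over binary $x$. Given a graph on $n_0$ vertices, take the least $J\ge8k$ with $2^kJ/16\ge n_0$. Subtract from this objective $n_0+1$ times the sum of the slacks that define the face in Step 1. The independence number is then the maximum of a linear function over $\mathcal{C}$. By (F2), it is found with $N^{O(1)}$ oracle calls on tables of $N^{O(1)}$ bits, where the exponents are absolute constants. The total time is $O(2^{C(2^{-k}+c)n_0})$ for an absolute constant $C$. For small $c$ and large $k$, this contradicts (F3).
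\end{proof}

Theorem \ref{thm:hard} rests on one construction. Let $G$ be a graph without isolated vertices, and let $\kappa\in\{2,3\}$. Let $\theta=(\theta_e)$ assign to each edge a law on $\{1,\ldots,\kappa\}^2$ with uniform marginals. Define $\lambda(\theta)$ as the largest total mass of a nonnegative measure on vertex colourings whose marginal on each edge $e$ is at most $\theta_e$ pointwise. This is the noncontextual fraction of Abramsky, Barbosa and Mansfield (2017). The chains in the proof resemble the chained Bell inequalities of Braunstein and Caves (1990).

\begin{lemma}\label{lem:gadget}
Fix $0<\varepsilon<1/2$. There is a constant $C_\varepsilon$ such that the following holds whenever $G$ has at most $2^r/C_\varepsilon$ edges and $J\ge k\ge2r$. There is an affine map $\theta\mapsto p_\theta$, computable in time polynomial in $N$ and the length of $\theta$, such that:

(i) $p_\theta$ is generated by a member of $\M_k$ that satisfies Assumptions (1) and (5) and has $\EE(Y_{\ov{1}})=1$;

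(ii) $\underline{\psi}_k(p_\theta)\ge1-\lambda(\theta)-\varepsilon$;

(iii) if $\lambda(\theta)=1$, then $\underline{\psi}_k(p_\theta)\le\varepsilon$.
\end{lemma}

\begin{proof}
Put $m=\lceil2/\varepsilon\rceil$. The \emph{sites} are the vertices $v$ and, for each edge $e$ at $v$, a chain $v_{e,1},\ldots,v_{e,m}$. Write $v_{e,0}=v$. The \emph{labels} are the pairs (site, colour) and two symbols $*$ and $\circ$. Each label has a binary outcome.

A \emph{test} is an ordered list of conditions, each on the outcome of one label, together with a fallback label. A subject given a test takes the label of the first true condition, or the fallback if none is true. We use three kinds of test.
\begin{itemize}
\item For each vertex $v$: the conditions $Y_{(v,c)}=1$ for $c=1,\ldots,\kappa$, with fallback $*$.
\item For each link $(v_{e,i-1},v_{e,i})$ and colour $c$: the conditions $Y_{(v_{e,i-1},c)}=0$ and $Y_{(v_{e,i},c)}=1$, with fallback $*$.
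\item For each edge $e=uv$ and colours $c,c'$: the conditions $Y_{(u_{e,m},c)}=0$ and $Y_{(v_{e,m},c')}=0$, with fallback $\circ$.
\end{itemize}
Let $M$ be the number of tests. For suitable $C_\varepsilon$, there are at most $2^r$ tests and at most $2^r$ labels. Map the values of $\ov{z}(r-1)$ onto the tests. Identify the labels with distinct treatment sequences that equal 1 outside the times $r,\ldots,2r-1$, with $*$ identified with $\ov{1}$. Give all other sequences outcome 0. The \emph{test rule} follows the sequence of the label chosen in the test $\ov{z}(r-1)$. It has memory $k$, and its treatment at time $j$ does not depend on $z(j)$.

\emph{Proof of (i).} Colour the sites at random as follows. Draw $i_0$ uniformly from $\{1,\ldots,m\}$. Draw independent uniform colours for the vertices and, for each edge $e$, an independent pair from $\theta_e$. The site $v_{e,i}$ receives the colour of $v$ if $i<i_0$, and otherwise receives the $v$-coordinate of the pair for $e$. Let the outcome of the label (site, $c$) indicate that the site has colour $c$, and put $Y_*=1$ and $Y_\circ=0$. The colouring has three properties:
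\begin{itemize}
\item[(P1)] each vertex has a uniform colour;
\item[(P2)] the colours on a link are equal and uniform with probability $1-1/m$, and independent and uniform with probability $1/m$;
\item[(P3)] the colours of $(u_{e,m},v_{e,m})$ have law $\theta_e$.
\end{itemize}
Let $p^0$ be the table generated by the test rule. It is determined by (P1)--(P3) and the outcomes of the fallbacks when they are taken.

Now let the instruments be fair coins. Independently at each time, with probability $\eta=\varepsilon/(2MJ)$, override the test rule by setting $A(j)=Z(j)$. Call the resulting table $p_\theta$. With $U(0)$ equal to the colouring, this model lies in $\M_k$ and satisfies Assumptions (1) and (5) with $\delta_j=\eta$. It has $Y_{\ov{1}}=1$.

Each cell of $p_\theta$ is computed from the joint law of at most three sites, namely two in the test and one for the outcome. Given $i_0$, three sites involve both coordinates of at most one edge pair, and single coordinates are uniform. So $p_\theta$ is affine in $\theta$ and is computable in polynomial time. Let $\rho\le J\eta=\varepsilon/(2M)$ be the probability of at least one override. Then
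\begin{equation}\label{eq:mix}
p_\theta=(1-\rho)p^0+\rho p',
\end{equation}
where $p'$ is generated by the member of $\M_k$ obtained by conditioning on some override and placing the override indicators in $U(0)$.

\emph{Proof of (ii).} Take any canonical model for $p_\theta$, and fix one sequence $\ov{z}$ for each test. Call a subject \emph{regular} if, in every test, the pair $(A^{\ov{z}},Y_{A^{\ov{z}}})$ is one of the following: the label of a listed condition with its required outcome; the fallback $*$ with outcome 1; or the fallback $\circ$ with outcome 0. Only the test's own fallback is allowed. By (\ref{eq:canon}) and (\ref{eq:mix}), a subject is irregular with probability at most $M\rho$.

Consider a regular subject with $Y_*=0$. This subject never takes $*$ in these tests, so every vertex test and every link test has a true condition. Let $x(v)$ be the least colour $c$ with $Y_{(v,c)}=1$. The link tests then give $Y_{(v_{e,m},x(v))}=1$ for every edge $e$ at $v$. Both conditions of the edge test $(e,x(u),x(v))$ are therefore false, and the subject takes $\circ$ in that test.

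Let $\nu$ be the law of $x$ restricted to regular subjects with $Y_*=0$. By (P3) and (\ref{eq:mix}), for each edge $e=uv$,
\[
\nu\{x(u)=c,\ x(v)=c'\}\le\theta_e(c,c')+\rho.
\]
Removing mass at most $\rho$ for each edge test leaves a measure that is admissible in the definition of $\lambda(\theta)$. Hence $\Pr(Y_*=0)\le\lambda(\theta)+2M\rho\le\lambda(\theta)+\varepsilon$.

\emph{Proof of (iii).} If $\lambda(\theta)=1$, some probability law $\nu$ on vertex colourings has edge marginals $\theta_e$. Colour the sites in a second way. With probability $1-1/m$, draw the vertex colours from $\nu$, copy them along the chains, and set $Y_*=0$. With probability $1/m$, draw the end pairs independently from the $\theta_e$, colour all other sites independently and uniformly, and set $Y_*=1$. Define the other outcomes as before.

Properties (P1)--(P3) again hold. The fallback $*$ is never taken in the first case, so its outcome is 1 whenever it is taken. The test rule therefore again generates $p^0$, now with $\EE(Y_*)=1/m$. Mixing with the model for $p'$ generates $p_\theta$ within $\M_k$, with $\EE(Y_{\ov{1}})\le1/m+\rho\le\varepsilon$.
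\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
We may take $\varepsilon$ and $\gamma$ rational.

(a) Given a graph $G$, take $\kappa=3$ and let each $\theta_e$ be uniform on the six pairs of distinct colours. If $G$ is 3-colourable, a random permutation of the colours of a proper colouring shows that $\lambda(\theta)=1$. This device is due to Goldreich, Micali and Wigderson (1991). If $G$ is not 3-colourable, then $\lambda(\theta)=0$, because an admissible measure is supported on proper colourings. Apply Lemma \ref{lem:gadget} with the least admissible $r$ and $J=k=2r$, so that $N$ is polynomial in the size of $G$. The upper endpoint of the identified interval is 1. The lower endpoint is at most $\varepsilon$ in the first case and at least $1-\varepsilon$ in the second. Since 3-colourability is NP-complete, the claim follows.

(b) Apply Lemma \ref{lem:gadget} with $\varepsilon=\gamma/2$, $r=\lfloor k/2\rfloor$, $\kappa=2$ and $G=K_n$. Take $n$ as large as is admissible, so that $n\ge c_\gamma2^{k/4}$ for large $k$. Each $\theta_e$ is determined affinely by the probability $\vartheta_e\in[0,1]$ that the two colours differ. Given a program of size $S$ with error at most $1/2-\gamma$, let $\mathcal{R}$ be the set of $\vartheta$ in the unit cube at which its value on $p_\theta$ is at most $1/2-\gamma/2$. The polytope $\mathcal{R}$ has an extended formulation of size at most $S+n^2$.

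A cut vector has $\lambda(\theta)=1$, as is seen by mixing a colouring with its complement. By (iii), it belongs to $\mathcal{R}$. Conversely, $\vartheta\in\mathcal{R}$ implies $\underline{\psi}_k(p_\theta)\le1-3\gamma/2$, so $\lambda=\lambda(\theta)\ge\gamma$ by (ii). If $\nu$ attains $\lambda$, then $1-\vartheta_e\ge\lambda-\nu\{e\text{ is cut}\}$ for every edge $e$. Take any graph on these vertices, with edge set $E$ and maximum cut $\mathrm{opt}\ge|E|/2$. Then
\[
\sum_{e\in E}\vartheta_e\le(1-\lambda)|E|+\lambda\,\mathrm{opt}\le(2-\gamma)\,\mathrm{opt}.
\]
By (F4), $S+n^2\ge2^{n^c}$ for some $c>0$ depending only on $\gamma$. Since $n\ge c_\gamma2^{k/4}$, the result follows.
\end{proof}

\begin{center}
{\Large REFERENCES}
\end{center}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Abramsky, S., Barbosa, R. S. and Mansfield, S. (2017). Contextual fraction as a measure of contextuality. \emph{Phys. Rev. Lett.} 119, 050504.

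Alvarez, A. and Ferrando, S. E. (2026). Sharp causal bounds for dynamic treatment regimes. arXiv:2609.06397.

Balke, A. and Pearl, J. (1997). Bounds on treatment effects from studies with imperfect compliance. \emph{JASA} 92.

Boushehrian, A., Badri, M. R., Akbari, S. and Kiyavash, N. (2026). Fundamental limits and optimal methods for sharp analytical causal bounds in instrumental variable models. arXiv:2604.12802.

Braunstein, S. L. and Caves, C. M. (1990). Wringing out better Bell inequalities. \emph{Ann. Phys.} 202.

Chen, S. and Zhang, B. (2023). Estimating and improving dynamic treatment regimes with a time-varying instrumental variable. \emph{JRSS B} 85.

Chen, S., Zhang, P. and Cui, Y. (2025). Identification and debiased learning of causal effects with general instrumental variables. arXiv:2510.20404.

Cui, Y., Michael, H., Tanser, F. and Tchetgen Tchetgen, E. (2023). Instrumental variable estimation of the marginal structural Cox model for time-varying treatments. \emph{Biometrika} 110.

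Duarte, G., Finkelstein, N., Knox, D., Mummolo, J. and Shpitser, I. (2024). An automated approach to causal inference in discrete settings. \emph{JASA} 119.

Fiorini, S., Massar, S., Pokutta, S., Tiwary, H. R. and de Wolf, R. (2015). Exponential lower bounds for polytopes in combinatorial optimization. \emph{J. ACM} 62.

Goldreich, O., Micali, S. and Wigderson, A. (1991). Proofs that yield nothing but their validity. \emph{J. ACM} 38.

Gr\"otschel, M., Lov\'asz, L. and Schrijver, A. (1988). \emph{Geometric Algorithms and Combinatorial Optimization}. Springer.

Han, S. (2024). Optimal dynamic treatment regimes and partial welfare ordering. \emph{JASA} 119.

Impagliazzo, R., Paturi, R. and Zane, F. (2001). Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63.

Ji, W., Lei, L. and Spector, A. (2023). Model-agnostic covariate-assisted inference on partially identified causal effects. arXiv:2310.08115.

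Kaibel, V. and Weltge, S. (2015). A short proof that the extension complexity of the correlation polytope grows exponentially. \emph{Discrete Comput. Geom.} 53.

Kothari, P. K., Meka, R. and Raghavendra, P. (2017). Approximating rectangles by juntas and weakly-exponential lower bounds for LP relaxations of CSPs. \emph{STOC}; arXiv:1610.02704.

Kuhn, H. W. (1953). Extensive games and the problem of information. In \emph{Contributions to the Theory of Games II}.

Manski, C. F. (1990). Nonparametric bounds on treatment effects. \emph{Amer. Econ. Rev.} 80.

Michael, H., Cui, Y., Lorch, S. A. and Tchetgen Tchetgen, E. J. (2024). Instrumental variable estimation of marginal structural mean models for time-varying treatment. \emph{JASA} 119.

Pitowsky, I. (1991). Correlation polytopes: their geometry and complexity. \emph{Math. Program.} 50.

Richardson, T. S. and Robins, J. M. (2014). ACE bounds; SEMs with equilibrium conditions. \emph{Statist. Sci.} 29.

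Robins, J. M. (1989). The analysis of randomized and non-randomized AIDS treatment trials using a new approach to causal inference in longitudinal studies. In \emph{Health Service Research Methodology: A Focus on AIDS}.

Robins, J. M. (1998). Marginal structural models. \emph{Proc. ASA Section on Bayesian Statistical Science}.

Sachs, M. C., Jonzon, G., Sj\"olander, A. and Gabriel, E. E. (2023). A general method for deriving tight symbolic bounds on causal effects. \emph{J. Comput. Graph. Statist.} 32.

Shridharan, M. and Iyengar, G. (2023). Scalable computation of causal bounds. \emph{JMLR} 24.

Sion, M. (1958). On general minimax theorems. \emph{Pacific J. Math.} 8.

Sojitra, R. B. and Syrgkanis, V. (2024). Dynamic local average treatment effects. arXiv:2405.01463.

Song, Y., Guo, F. R., Chan, K. C. G. and Richardson, T. S. (2024). The categorical instrumental variable model: characterization, partial identification, and statistical inference. arXiv:2405.09510.

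Tchetgen Tchetgen, E. J., Michael, H. and Cui, Y. (2018). Marginal structural models for time-varying endogenous treatments: a time-varying instrumental variable approach. arXiv:1809.05422.

von Stengel, B. (1996). Efficient computation of behavior strategies. \emph{Games Econ. Behav.} 14.

Wang, L. and Tchetgen Tchetgen, E. (2018). Bounded, efficient and multiply robust estimation of average treatment effects using instrumental variables. \emph{JRSS B} 80.

Zaffalon, M., Antonucci, A., Caba\~nas, R., Huber, D. and Azzimonti, D. (2024). Efficient computation of counterfactual bounds. \emph{Int. J. Approx. Reason.} 171.
\par}

\end{document}
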